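\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\allowdisplaybreaks

\title[]{Lipschitz stability for determination of costs and states
of a mean field game by the population density alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider inverse problems for a nonlinear second-order mean field game
system in a bounded domain, without any data on the value function. The data
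are the population density in an arbitrarily small space-time cylinder and
at one intermediate time. We first prove that these data and finitely many
head counts determine the running cost and the equilibrium with global
Lipschitz stability. No nondegeneracy or monotonicity is assumed. Next we
prove that generically no head count is needed and that the interaction law
is determined as well. This holds for all smooth equilibria of a generic
game, and for generic initial and terminal data in every monotone game.
Finally, an example shows that the genericity cannot be removed.
\end{abstract}

\section{Introduction}

An equilibrium of a mean field game (Lasry and Lions \cite{LL}) consists of
the density $m$ of the players and their value function $u$. The density can
be measured by counting. The value function is the cost which a player
expects to pay in the future, and it is not directly observable. It is
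therefore a basic question whether the game can be identified from $m$ alone.

Let $\Om\subset\R^d$, $d\ge1$, be a smooth bounded domain with outward unit
normal $\nu$, and let $Q:=\Om\times(0,T)$. We consider
\begin{equation}\label{mfg}
\left\{\begin{array}{l}
\p_tu+a\Delta u-\frac12\kappa|\nabla u|^2+c(x,t,m)+k(m)+f(x)=F(x,t),\\[2pt]
\p_tm-\Delta(am)-\dv(\kappa m\nabla u)=0\qquad\mbox{in }Q,\\[2pt]
\p_\nu u=\p_\nu(am)=0\qquad\mbox{on }\p\Om\times(0,T).
\end{array}\right.
\end{equation}
The functions $a,\kappa,F\in C^\infty(\ov Q)$ and
$c\in C^\infty(\ov Q\times(0,\infty))$ are known, and $a,\kappa>0$ on
$\ov Q$. The running cost $f$ and the interaction law
$k\in C^\infty(0,\infty)$ may be unknown. We call a solution $X=(u,m,f,k)$
with $m>0$ an {\it equilibrium}. Neither $m(\cdot,0)$ nor $u(\cdot,T)$ is
assumed to be known.

For $c=c_0(x,t)m$ and $k=f=0$, this is the model of Imanuvilov, Liu and
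Yamamoto \cite{ILY}. They prove Lipschitz stability for the state from data
of both $u$ and $m$ on a subboundary. For the linearized system they also
determine spatial source factors, using in addition $u(\cdot,t_0)$ and
$m(\cdot,t_0)$. Coefficients are determined from a single equilibrium by
Imanuvilov and Yamamoto \cite{IY23}, who use both components in a subdomain
together with $u(\cdot,t_0)$, and by Klibanov \cite{K}. In Klibanov and
Averboukh \cite{KA} the extra datum is $m(\cdot,T)$, but $m(\cdot,0)$ and
$u(\cdot,T)$ are known. See Klibanov and Li \cite{KL} for further
single-measurement results, and Liu, Lo and Zhang \cite{LLZ} for results with
infinitely many measurements. To our knowledge, the available stability
theorems with local observations all use measured or prescribed values
of $u$.

We fix an arbitrary ball $\omega$ with $\ov\omega\subset\Om$, an open
interval $I\Subset(0,T)$ and $t_0\in I$, and we study two problems.

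\smallskip\noindent
{\bf Determination of state:} {\it Given $f$, determine $u,m$ by
$m|_{\omega\times I}$.}

\smallskip\noindent
{\bf Inverse cost problem:} {\it Determine $f,k,u,m$ by
$m|_{\omega\times I}$ and $m(\cdot,t_0)$.}
\smallskip

For other parabolic systems, observation of one component is treated in
\cite{CGR,BCGY,LYC}. There the equation of the observed component can be
solved in $\omega$ for the hidden one. In \eqref{mfg}, the hidden component
enters through the operator $\dv(\kappa m\nabla\,\cdot)$, whose kernel in
$\omega$ is infinite-dimensional when $d\ge2$. In control theory, such
differential couplings are treated by Guerrero \cite{G} when certain
coefficients are constant. For first-order couplings with variable
coefficients, Duprez and Lissy \cite{DL} give a generic positive result and
a counterexample.

We can add an affine function of $t$ to $u$ and compensating constants to $f$
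and $k$ without changing $m$. Hence we normalize
\begin{equation}\label{norm}
\int_\Om f\,dx=0,\qquad\int_\Om u(x,t_0)\,dx=0,\qquad k(1)=0.
\end{equation}
Let $\K$ be any finite-dimensional normed space of real analytic functions
on $(0,\infty)$ which vanish at $1$, and let $M>0$ be arbitrary. By $\A$ we
denote the set of $X$ which satisfy \eqref{mfg} for $t\in I$, \eqref{norm}
and
$$
k\in\K,\qquad
\|u\|_{W^{3,\infty}(\Om\times I)}+\|m\|_{W^{3,\infty}(\Om\times I)}+\|k\|\le M,
\qquad m\ge M^{-1}.
$$
We give $\A$ the topology of convergence of $u,m$ in
$C^2(\ov{\Om\times I})$ and of $k$ in $\K$. Then $f$ converges uniformly by
the equation, and $\A$ is compact. We write $H^{2,1}$ for the space of $h$
with $h,\nabla h,\nabla^2h,\p_th\in L^2$. For $X,\wt X\in\A$ and an interval
$J\Subset I$, we set
\begin{align*}
E_J(X,\wt X)&:=\|f-\wt f\|_{L^2(\Om)}+\|k-\wt k\|
+\sum_{j=0}^1\|\p_t^j(u-\wt u,\,m-\wt m)\|_{H^{2,1}(\Om\times J)},\\
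D(X,\wt X)&:=\|m-\wt m\|_{H^{2,1}(\omega\times I)}
+\|(m-\wt m)(\cdot,t_0)\|_{H^2(\Om)}.
\end{align*}

Our first result holds for all games and all equilibria in $\A$.

\begin{thm}\label{t1}
There exist finitely many balls $U_1,\dots,U_N\subset\Om$ and times
$\tau_1,\dots,\tau_N\in I$ with the following property. For each
$J\Subset I$ there is $C>0$ such that
$$
E_J(X,\wt X)\le C\Bigl(D(X,\wt X)
+\sum_{i=1}^N\Bigl|\int_{U_i}(m-\wt m)(x,\tau_i)\,dx\Bigr|\Bigr)
$$
for all $X,\wt X\in\A$ with $k=\wt k$.
\end{thm}

The $N$ integrals are the head counts. Next we remove them and determine $k$
as well. For an equilibrium we set
$$
\ell:=\log(\kappa m),\qquad b:=-\kappa\nabla u-a\nabla\ell,
$$
and for $\sigma\in\{0,1\}$ we consider the overdetermined system
\begin{equation}\label{over}
\Delta w+\nabla\ell\cdot\nabla w=0,\qquad
\p_tw+b\cdot\nabla w-\frac\sigma2\kappa|\nabla w|^2+g(x)+e(m)=0.
\end{equation}
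We say that the equilibrium is {\it rigid} in an open set $O\subset Q$ if
$u,m$ are smooth in $O$ and the following holds for $\sigma=0,1$. Whenever
smooth functions $w(x,t)$, $g(x)$ and $e\in C^\infty(0,\infty)$ satisfy
\eqref{over} in an open subset of $O$, we have $\nabla w=0$ and $e'(m)=0$ in
that subset.

\begin{thm}\label{t2}
Let $\mathcal R\subset\A$ be a compact set, for example one point, whose
elements are rigid in $\omega\times I$. For each $J\Subset I$ there is $C>0$
such that
$$
E_J(X,\wt X)\le C\,D(X,\wt X)\qquad\mbox{for all }X\in\mathcal R,\ \wt X\in\A.
$$
\end{thm}

Here $\wt X$ need not be rigid or close to $X$. {\it For pairs with
$f=\wt f$, Theorems \ref{t1} and \ref{t2} also hold with the term at $t_0$
deleted from $D$.} This is our result on the determination of state.

\begin{cor}\label{c1}
Let $X,\wt X$ be equilibria satisfying \eqref{norm}, with real analytic
$k,\wt k$ and with positive densities on $\ov Q$. Assume that
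$u,m,\wt u,\wt m\in C^{2,1}(\ov Q)\cap W^{3,\infty}(\Om\times I)$ and that
$X$ is rigid in $\omega\times I$. If $m=\wt m$ on $\omega\times I$ and on
$\Om\times\{t_0\}$, then $X=\wt X$. In particular, the initial densities and
the terminal costs coincide.
\end{cor}

Rigidity is generic in two senses. We fix $\mu\in(0,1)$ and let $\mathcal Z$
be the affine Banach space of $(m_0,u_T)\in C^{2+\mu}(\ov\Om)^2$ with
$\int_\Om m_0\,dx=1$ and $\p_\nu(a(\cdot,0)m_0)=\p_\nu u_T=0$. For a given
game, let $\mathcal Z_0\subset\mathcal Z$ be the set of data for which
\eqref{mfg} has a solution $u,m\in C^{2+\mu,1+\mu/2}(\ov Q)$ with
$m(\cdot,0)=m_0$, $u(\cdot,T)=u_T$ and $m>0$ on $\ov Q$. A {\it residual}
set is one which contains a countable intersection of dense open sets.

\begin{thm}\label{t3}
{\rm(i)} Let $a,\kappa,c$ be arbitrary. For all $F$ in a residual subset of
$C^\infty(\ov Q)$, every smooth equilibrium, with any $f$ and $k$, is rigid
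in $Q$.

\noindent
{\rm(ii)} Let $a,\kappa,c,F,k$ and $f\in C^\infty(\ov\Om)$ be arbitrary with
$\p_mc+k'\ge0$. Then $\mathcal Z_0$ is open, and for data in $\mathcal Z_0$
the solution is unique and smooth on $\ov\Om\times(0,T)$. It is rigid in $Q$
for all data in a residual subset of $\mathcal Z_0$.
\end{thm}

The residual sets do not depend on $\omega,I,t_0,M,\K$. Part (ii) includes
time-independent games. Our last result shows that the head counts in
Theorem \ref{t1} cannot always be omitted, even if the game is strictly
monotone.

\begin{thm}\label{t4}
Let $\Om$ be the unit ball, $0\notin\ov\omega$, $a=F=1$ and $c=m$, so that
$(0,1,0,0)$ is an equilibrium for every $\kappa$. There exist a positive
$\kappa\in C^\infty(\ov Q)$ and a smooth equilibrium $(\wt u,\wt m,\wt f,0)$
such that $\wt m=1$ on $\omega\times(0,T)$ and on $\Om\times\{t_0\}$, but
$\wt m(\cdot,t)\not\equiv1$ for $t\ne t_0$. We can arrange either $\wt f=0$
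or that $\wt f$ is not constant.
\end{thm}

The key to Theorems \ref{t1} and \ref{t2} is the following observation.
\begin{itemize}
\item Where the density is known, the Fokker--Planck equation is an elliptic
equation for $u$.
\item Subtracting it from the Hamilton--Jacobi equation cancels the diffusion
and leaves a transport equation.
\end{itemize}
A parabolic Carleman estimate controls the solution only on a time interval
which is shorter than the interval of observation. The transport equation
recovers the lost time. The unobserved values of $u$ then become a compact
perturbation, and a compactness-uniqueness argument (see e.g.\ \cite{BLR})
applies. As usual with that argument, the constants are not explicit. The
cancellation uses the quadratic Hamiltonian in \eqref{mfg}, and we do not
treat general Hamiltonians or observations on the boundary.

The article has seven sections. Section \ref{s2} contains the Carleman
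estimates. In Section \ref{s3} we eliminate the value function from the data
and prove Theorem \ref{t1}. Theorem \ref{t2} is proved in Section \ref{s4},
Theorem \ref{t3} and Corollary \ref{c1} in Sections \ref{s5} and \ref{s6},
and Theorem \ref{t4} in Section \ref{s7}.

\section{Carleman estimate for the linearized equations}\label{s2}

For $X,\wt X\in\A$, the {\it difference}
$$
Y=(w,v,g,e):=\bigl(\wt u-u,\ a(\wt m-m),\ \wt f-f,\ \wt k-k\bigr)
$$
satisfies in $\Om\times I$
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\p_tw+a\Delta w+b_1\cdot\nabla w+c_1v+g(x)+e(m)=0,\\[2pt]
\p_tv-a\Delta v+b_2\cdot\nabla v+c_2v=a\,\dv(\kappa m\nabla w),\\[2pt]
\p_\nu w=\p_\nu v=0\quad\mbox{on }\p\Om\times I,
\end{array}\right.
\end{equation}
where
\begin{align*}
b_1&=-\tfrac12\kappa\nabla(u+\wt u),&
c_1&=a^{-1}\int_0^1(\p_mc+\wt k')(x,t,m+\tau(\wt m-m))\,d\tau,\\
b_2&=-\kappa\nabla\wt u,&
c_2&=-a^{-1}\p_ta-a\,\dv(a^{-1}\kappa\nabla\wt u).
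\end{align*}
These coefficients and $\nabla m$ are uniformly bounded in
$W^{1,\infty}(\Om\times I)$. They depend continuously on $(X,\wt X)$ in the
maximum norm.

We regard \eqref{lin} as a linear system for $Y$ and denote it by
$L(X,\wt X)$. By a {\it solution} we mean any $Y$ satisfying \eqref{lin} with
$g\in L^2(\Om)$, $e\in\K$ and
$$
\|Y\|_J:=\|g\|_{L^2(\Om)}+\|e\|
+\sum_{j=0}^1\|\p_t^j(w,v)\|_{H^{2,1}(\Om\times J)}<\infty
\quad\mbox{for all }J\Subset I.
$$
In Sections \ref{s2}--\ref{s4}, the constants $C$ are independent of
$X,\wt X,Y$ and of the large parameter $s$, unless we write $C(s)$.

Let $\omega=B(x_0,3r)$ and $\omega_0:=B(x_0,r)$. For $J=(t_1,t_2)\Subset I$
we set
$$
\theta(t):=(t-t_1)(t_2-t),\qquad\xi:=s/\theta,\qquad P_\pm:=\p_t\pm a\Delta.
$$

\begin{lem}\label{carl}
There is a positive $\psi\in C^2(\ov\Om)$ such that, with
$\alpha:=-\psi/\theta$,
\begin{align*}
\II_j(h)&:=\int_{\Om\times J}\xi^j\bigl(\xi^{-1}(|\p_th|^2+|\Delta h|^2)
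+\xi|\nabla h|^2+\xi^3h^2\bigr)e^{2s\alpha}\,dxdt\\
&\le C\int_{\Om\times J}\xi^j|P_\pm h|^2e^{2s\alpha}\,dxdt
+C(s)\|h\|^2_{L^2(\omega_0\times J)}
\end{align*}
for $j=0,1$, all large $s$ and all $h\in H^{2,1}(\Om\times J)$ with
$\p_\nu h=0$.
\end{lem}

For $j=0$ this is the estimate of Fursikov and Imanuvilov
\cite[Chapter I, Lemma 1.2]{FI}; see also \cite{CIK}. It holds for both signs
because $\theta$ is symmetric about the midpoint of $J$. For $j=1$ we apply
it to $\xi^{1/2}h$, which satisfies the same boundary condition; the
singularity at $\p J$ is harmless because of the weight. The commutator is
$O(s^{-1}\xi^{3/2}|h|)$ and is absorbed.

The next proposition follows the method of \cite{BK,IY98}, with the two
powers of $\xi$ used in \cite{ILY}. Unlike in \cite{ILY}, it does not involve
$w(\cdot,t_0)$. We set
$$
\mathcal O_J:=\sum_{j=0}^1\|\p_t^j(w,v)\|_{L^2(\omega_0\times J)}.
$$

\begin{prop}\label{two}
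Let $Y$ be a solution of \eqref{lin} and $J'\Subset J\Subset I$. Then
\begin{equation}\label{state}
\|Y\|_{J'}\le C(\mathcal O_J+\|g\|_{L^2(\Om)}+\|e\|).
\end{equation}
If $t_0$ is the midpoint of $J$, then
\begin{equation}\label{source}
\|g\|_{L^2(\Om)}\le C(\mathcal O_J+\|e\|+\|v(\cdot,t_0)\|_{H^2(\Om)}).
\end{equation}
\end{prop}

\noindent{\bf Proof of Proposition \ref{two}.}\\
{\bf First Step.} Let $y:=\p_tw$ and $z:=\p_tv$. We differentiate \eqref{lin}
in $t$. The terms $(\p_ta)\Delta w$ and $(\p_ta)\Delta v$ which appear are
estimated by the first and the second equation of \eqref{lin}, respectively.
This gives
\begin{align*}
|P_+w|+|P_+y|&\le C(|y|+|\nabla w|+|\nabla y|+|v|+|z|+|g|+\|e\|),\\
|P_-v|+|P_-z|&\le C(|\Delta w|+|\Delta y|+|\nabla w|+|\nabla y|
+|\nabla v|+|\nabla z|+|v|+|z|).
\end{align*}
We apply Lemma \ref{carl} with $j=1$ to $w,y$ and with $j=0$ to $v,z$. Since
$\xi\ge s/C$, for large $s$ we obtain
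\begin{align*}
\II_1(w)+\II_1(y)&\le C\int_{\Om\times J}\xi(v^2+z^2+g^2)e^{2s\alpha}\,dxdt
+C(s)(\mathcal O_J^2+\|e\|^2),\\
\II_0(v)+\II_0(z)&\le C(\II_1(w)+\II_1(y))+C(s)\mathcal O_J^2.
\end{align*}
The term $\xi(v^2+z^2)$ is absorbed by $\xi^3(v^2+z^2)$. Thus
$\II:=\II_1(w)+\II_1(y)+\II_0(v)+\II_0(z)$ satisfies
\begin{equation}\label{sys}
\II\le C\int_{\Om\times J}\xi g^2e^{2s\alpha}\,dxdt
+C(s)(\mathcal O_J^2+\|e\|^2).
\end{equation}
Fixing $s$ and using the $H^2$ estimate for the Neumann problem, we get
\eqref{state}.

\noindent{\bf Second Step.} We have $|s\p_t\alpha|\le Cs^{-1}\xi^2$. Hence,
for $h\in H^1(J;L^2(\Om))$,
$$
\int_\Om|h(x,t_0)|^2e^{2s\alpha(x,t_0)}dx
\le C\int_{\Om\times J}(|h||\p_th|+s^{-1}\xi^2|h|^2)e^{2s\alpha}\,dxdt.
$$
For $h=y$, $z$ and $\nabla w$, the right-hand side is at most $Cs^{-1}\II$.

At $t=t_0$ we solve the second equation of \eqref{lin} for $\Delta w$ and
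insert the result in the first. This yields
$$
|g|\le C(|y|+|z|+|\nabla w|+|v|+|\nabla v|+|\Delta v|+\|e\|)
\quad\mbox{at }t=t_0.
$$
Together with \eqref{sys} we obtain
\begin{align*}
\int_\Om g^2e^{2s\alpha(x,t_0)}dx
&\le C\int_{\Om\times J}\theta^{-1}g^2e^{2s\alpha}\,dxdt\\
&\quad+C(s)(\mathcal O_J^2+\|e\|^2+\|v(\cdot,t_0)\|^2_{H^2(\Om)}).
\end{align*}
The integral on the right is at most the left-hand side multiplied by
$$
\int_J\frac1{\theta(t)}
\exp\Bigl(-2s\min\psi\,\Bigl(\frac1{\theta(t)}-\frac1{\theta(t_0)}\Bigr)\Bigr)dt.
$$
This factor tends to $0$ as $s\to\infty$ by dominated convergence. Fixing a
large $s$, we obtain \eqref{source}. $\blacksquare$

\section{Elimination of the value function and the proof of
Theorem \ref{t1}}\label{s3}

Let $h:=\p_tv-a\Delta v+b_2\cdot\nabla v+c_2v$, so that
$\|h\|_{L^2(\omega\times I)}\le C\|v\|_{H^{2,1}(\omega\times I)}$. The two
equations of \eqref{lin} are equivalent to
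\begin{align}
\Delta w+\nabla\ell\cdot\nabla w&=\frac h{a\kappa m},\label{ell}\\
\p_tw+(b_1-a\nabla\ell)\cdot\nabla w&=-g-e(m)-c_1v-\frac h{\kappa m}.
\label{tra}
\end{align}

\begin{lem}\label{win}
There is $\delta>0$, independent of $X,\wt X$, such that
$$
\mathcal O_J\le C\bigl(\|w(\cdot,\tau)\|_{L^2(\omega)}+\|g\|_{L^2(\omega)}
+\|e\|+\|v\|_{H^{2,1}(\omega\times I)}\bigr)
$$
whenever $J=(\tau-\delta',\tau+\delta')\Subset I$ and $\delta'\le\delta$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{win}.}\\
Let $\beta\ge1$ be a uniform bound for $|b_1-a\nabla\ell|$, and let
$\delta:=r/\beta$. This vector field is uniformly Lipschitz. The energy
estimate for \eqref{tra} in the balls $B(x_0,3r-\beta|t-\tau|)$ therefore
bounds $\sup_{t\in J}\|w(\cdot,t)\|_{L^2(B(x_0,2r))}$ by the right-hand side
of the assertion. The Caccioppoli inequality for \eqref{ell}, integrated in
$t$, then bounds $\|\nabla w\|_{L^2(\omega_0\times J)}$. Finally \eqref{tra}
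bounds $\|\p_tw\|_{L^2(\omega_0\times J)}$. $\blacksquare$
\smallskip

We fix an open interval $J_0$ with $t_0\in J_0\Subset I$ and set
$$
D(Y):=\|v\|_{H^{2,1}(\omega\times I)}+\|v(\cdot,t_0)\|_{H^2(\Om)},\qquad
K(Y):=\|w\|_{H^1(\omega\times J_0)}+\|e\|.
$$
In the following key estimate, $J$ may be larger than $J_0$.

\begin{prop}\label{key}
For each $J\Subset I$, every solution of \eqref{lin} satisfies
$$
\|Y\|_J\le C(D(Y)+K(Y)).
$$
If $g=0$, the term $\|v(\cdot,t_0)\|_{H^2(\Om)}$ is not needed.
\end{prop}

\noindent{\bf Proof of Proposition \ref{key}.}\\
We may assume $t_0\in J$ and $\delta<\mathrm{dist}(J,\p I)$. Let
$S:=D(Y)+K(Y)$. The trace inequality, and \eqref{tra} on $\omega\times J_0$,
give
$$
\|w(\cdot,t_0)\|_{L^2(\omega)}+\|g\|_{L^2(\omega)}\le CS.
$$
By Lemma \ref{win} with $\tau=t_0$ and by \eqref{source}, we get
$\|g\|_{L^2(\Om)}\le CS$. This is the only place where $v(\cdot,t_0)$ is
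used.

Suppose now that $\|w(\cdot,\tau)\|_{L^2(\omega)}\le CS$ for some
$\tau\in J$. Lemma \ref{win} and \eqref{state} yield
$\|Y\|_{(\tau-\delta/2,\tau+\delta/2)}\le CS$. In particular
$\|w(\cdot,\tau\pm\delta/2)\|_{L^2(\omega)}\le CS$. Starting from $\tau=t_0$,
we cover $J$ in finitely many steps. $\blacksquare$

\begin{lem}\label{comp}
Let $Y_n$ be solutions of $L(X_n,\wt X_n)$ with $K(Y_n)=1$ and
$D(Y_n)\to0$. Along a subsequence, $(X_n,\wt X_n)\to(X,\wt X)$ in $\A^2$, and
$Y_n$ converges weakly in every norm $\|\cdot\|_J$ to a solution $Y$ of
$L(X,\wt X)$ with $K(Y)=1$ and $D(Y)=0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{comp}.}\\
By Proposition \ref{key}, $\|Y_n\|_J$ is bounded for every $J\Subset I$. A
diagonal argument gives a weak limit $Y$ with $D(Y)=0$. It solves
$L(X,\wt X)$ because the coefficients converge uniformly. The functions $w_n$
are bounded in $H^2(\Om\times J_0)$, and $\dim\K<\infty$. Hence $K(Y)=1$ by
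the Rellich theorem. $\blacksquare$
\smallskip

In particular, for each pair $X,\wt X$, the solutions of \eqref{lin} with
$D(Y)=0$ form a finite-dimensional space: $K$ is a norm on this space, and
its unit sphere is compact.
\smallskip

\noindent{\bf Proof of Theorem \ref{t1}.}\\
Let $(U_i,\tau_i)_{i\ge1}$ enumerate the pairs consisting of a ball in $\Om$
with rational center and radius and a rational time in $I$. By Proposition
\ref{key}, it suffices to find $N$ such that
$$
K(Y)\le N\Bigl(D(Y)+\sum_{i=1}^N
\Bigl|\int_{U_i}(a^{-1}v)(x,\tau_i)\,dx\Bigr|\Bigr)
$$
for all differences $Y$ with $e=0$.

Suppose that this fails for every $N$. We divide the corresponding
differences by $K(Y)$ and apply Lemma \ref{comp}. The limit $Y$ satisfies
$K(Y)=1$, $e=0$ and, by \eqref{norm},
\begin{equation}\label{normY}
\int_\Om g\,dx=\int_\Om w(x,t_0)\,dx=0.
\end{equation}
All the integrals $\int_{U_i}(a^{-1}v)(x,\tau_i)\,dx$ vanish, so $v=0$ in
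$\Om\times I$. Then $\dv(\kappa m\nabla w)=0$ and $\p_\nu w=0$, so that $w$
depends only on $t$. The first equation of \eqref{lin} becomes
$w'(t)+g(x)=0$. By \eqref{normY} we get $g=0$ and $w=0$, which contradicts
$K(Y)=1$.

For pairs with $f=\wt f$, the same proof works with the term at $t_0$ deleted
from $D$, by the last assertion of Proposition \ref{key}. $\blacksquare$

\section{Proof of Theorem \ref{t2}}\label{s4}

\begin{lem}\label{uniq}
Let $X,\wt X\in\A$, and let $X$ be rigid in $\omega\times I$. Let $Y$ be a
solution of $L(X,\wt X)$ satisfying \eqref{normY} and $D(Y)=0$. Assume that
either $\wt X=X$, or $Y$ is the difference of $\wt X$ and $X$. Then $Y=0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{uniq}.}\\
In $\omega\times I$ we have $v=h=0$ and
$b_1-a\nabla\ell=b-\frac12\kappa\nabla(\wt u-u)$. Hence \eqref{ell} and
\eqref{tra} reduce to \eqref{over}, with $\sigma=0$ in the first case and
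$\sigma=1$ in the second.

We apply interior elliptic regularity to the first equation of \eqref{over}
and to its $t$-derivative. This gives
$w\in H^1_{\rm loc}(I;H^n_{\rm loc}(\omega))$ for all $n$. The second
equation then shows first that $g\in C^\infty(\omega)$, and then that
$w\in C^\infty(\omega\times I)$. By rigidity, $w=\gamma(t)$ and $e'(m)=0$ in
$\omega\times I$.

The function $m$ is not constant in $\omega\times I$. Otherwise
\eqref{over} would have the solution given by $w=0$, the identity function
in place of $e$, and $g=-m$, contrary to rigidity. So the analytic function
$e'$ vanishes on an interval, and $e=0$ since $e(1)=0$. Consequently
$\gamma'(t)+g(x)=0$ in $\omega\times I$, and $\gamma'$ is constant.

Now $(w-\gamma,v,g+\gamma',0)$ is a solution of $L(X,\wt X)$ for which
$\mathcal O_J=0$ for all $J$, and $v(\cdot,t_0)=0$. It vanishes by
\eqref{source} and \eqref{state}. Finally \eqref{normY} gives $\gamma=0$.
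$\blacksquare$
\smallskip

\noindent{\bf Completion of the proof of Theorem \ref{t2}.}\\
By Proposition \ref{key}, it suffices to prove $K(Y)\le CD(Y)$ for the
differences. Otherwise there are $X_n\in\mathcal R$ and $\wt X_n\in\A$ whose
differences satisfy $K(Y_n)>nD(Y_n)$. We apply Lemma \ref{comp} to
$Y_n/K(Y_n)$ and obtain limits $X\in\mathcal R$, $\wt X\in\A$ and $Y$.

Since $K(Y_n)$ is bounded, we have $D(Y_n)\to0$, and so $D(X,\wt X)=0$. The
second case of Lemma \ref{uniq} gives $\wt X=X$. The first case then gives
$Y=0$, which contradicts $K(Y)=1$.

For pairs with $f=\wt f$ we have $g=0$ throughout. Then $\gamma'=0$ in the
proof of Lemma \ref{uniq}, only \eqref{state} is used, and the term at $t_0$
can be deleted from $D$. $\blacksquare$

\section{Counting of jets and the proof of Theorem \ref{t3} (i)}\label{s5}

We call $p=(x_*,t_*)\in Q$ a {\it degenerate point} of a smooth equilibrium
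if \eqref{over}, with $\sigma=0$ or $1$, has a smooth solution near $p$ such
that
\begin{itemize}
\item[(a)] $\nabla w(p)\ne0$, or
\item[(b)] $\nabla w=0$ near $p$ and $e'(m(p))\ne0$.
\end{itemize}
If the equilibrium is not rigid in $Q$, then its degenerate points fill a
non-empty open set. In particular, one of them has rational coordinates.

The next lemma compares the numbers of equations and of unknowns after many
differentiations. For linear systems, counts of this kind appear in Gromov
\cite[Section 2.3.8]{Gr}; see also \cite{DL}.

\begin{lem}\label{jet}
Let $p\in Q$, and let $n$ be sufficiently large.

\noindent
{\rm(i)} Fix $a,\kappa,c$. Consider all $F$ for which $p$ is a degenerate
point of some smooth equilibrium. Their jets
$(\p_t^j\p_x^\beta F(p))_{2j+|\beta|\le n-2}$ form a meagre set.

\noindent
{\rm(ii)} Fix also $F,f,k$. Consider all smooth equilibria for which $p$ is
degenerate. Their jets $(\p_x^\beta u(p),\p_x^\beta m(p))_{|\beta|\le n}$
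form a meagre set.
\end{lem}

\noindent{\bf Proof of Lemma \ref{jet}.}\\
{\bf First Step: identities.} We use $\ell$ instead of $m$ as an unknown;
their jets correspond by a diffeomorphism. To $u,\ell,f,F,w$ we assign the
weights $0,0,2,2,-\frac12$, respectively. Each $\p_i$ adds $1$ to the weight,
and each $\p_t$ adds $2$.

For $q\ge0$, the symbol $[q]$ denotes a smooth function of $(x,t)$, of the
derivatives of weight at most $q$, and of finitely many {\it parameters}
$k^{(i)}(m)$, $e^{(i)}(m)$. This function does not depend on the particular
solution. Thus $\p_i[q]=[q+1]$ and $\p_t[q]=[q+2]$.

With $V:=f-F$, system \eqref{mfg} reads
\begin{equation}\label{j1}
\p_tu=-a\Delta u-V+[1],\qquad\p_t\ell=a\Delta\ell+\kappa\Delta u+[1].
\end{equation}
Let $G:=a^2\Delta\ell-\kappa V$. The highest derivatives of $u$ cancel in the
following two expressions:
\begin{align*}
\p_tb&=-\kappa\nabla\p_tu-a\nabla\p_t\ell+[1]=-\nabla G+[2],\\
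\p_t^2\ell&=a\Delta\p_t\ell+\kappa\Delta\p_tu+[3]=\Delta G+[3].
\end{align*}
Differentiating the second equation of \eqref{over} in $t$, we eliminate $g$
and obtain
\begin{equation}\label{j2}
\p_t^2w=\nabla G\cdot\nabla w+[\tfrac52].
\end{equation}
The first equation of \eqref{over} and its $t$-derivative give
\begin{equation}\label{j3}
\Delta w=[1],\qquad\Delta\p_tw=[3].
\end{equation}
Its second $t$-derivative is
$\Delta\p_t^2w+\nabla\p_t^2\ell\cdot\nabla w=[\frac92]$. By \eqref{j2} and the
formula for $\p_t^2\ell$, this means
$2\nabla w\cdot\nabla\Delta G=[\frac92]$. In case (a) we set
$\zeta:=\nabla w$.

In case (b), the second equation of \eqref{over} gives $\p_1\p_t^2(e(m))=0$,
and hence $e'(m)\p_1\Delta G=[4]$. We then set $\zeta:=(e'(m),0,\dots,0)$.

In both cases $\zeta(p)\ne0$ and
\begin{equation}\label{j4}
a^2\zeta\cdot\nabla\Delta^2\ell-\kappa\,\zeta\cdot\nabla\Delta(f-F)
=[\tfrac92].
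\end{equation}
There are finitely many choices of the case, of $\sigma$ and of a nonzero
component of $\zeta(p)$. So it suffices to treat one choice, and we assume
$\zeta_1(p)\ne0$.

\noindent{\bf Second Step: ordering.} We order the derivatives
$\p_t^j\p_x^\beta\phi$ first by weight, then by $j$, then by the function
$\phi$, with $w<f<\ell<u<F$, and last by $\beta$ in the lexicographic order.
Differentiation preserves this order and increases every derivative.

We say that an identity is {\it solved} for a derivative, called its
{\it leader}, if it expresses the leader as a smooth function of $(x,t)$, of
the parameters and of earlier derivatives. Differentiating such an identity
gives an identity which is solved for the corresponding derivative of the
leader.

Given finitely many solved identities, we call a derivative {\it free} if it
is neither a leader nor a derivative of a leader. We argue by induction along
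the order. At $p$, every derivative of weight at most $n$ is then a fixed
smooth function of the free derivatives of weight at most $n$ and of the
parameters with $i\le n+C$. Below, this function is defined on the open set
$\{\zeta_1\ne0\}$.

The image of an open subset of $\R^{n_1}$ under a smooth map into
$\R^{n_2}$, $n_2>n_1$, is a countable union of compact null sets, and hence
is meagre. It remains to count.

\noindent{\bf Third Step: proof of (i).} We solve \eqref{j1}, \eqref{j2} and
\eqref{j4} for
$$
\p_tu,\quad\p_t\ell,\quad\p_t^2w,\quad\p_1^3F.
$$
The free derivatives are the spatial derivatives of $u,\ell,f,w,\p_tw$, and
the $\p_t^j\p_x^\beta F$ with $\beta_1\le2$. Together with the parameters,
their number is $O(n^d)$. The jet of $F$ has at least $n^{d+1}/C$ components.
This proves (i).

\noindent{\bf Fourth Step: proof of (ii).} Now $F,f,k$ are fixed
coefficients, and \eqref{j4} reads
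$a^2\zeta\cdot\nabla\Delta^2\ell=[\frac92]$. Differentiating in $t$ and using
\eqref{j1}, we obtain
\begin{equation}\label{j5}
a^3\zeta\cdot\nabla\Delta^3\ell+a^2\kappa\,\zeta\cdot\nabla\Delta^3u
=[\tfrac{13}2].
\end{equation}
We solve \eqref{j1}--\eqref{j5} for
$$
\p_tu,\quad\p_t\ell,\quad\p_t^2w,\quad\p_1^2w,\quad\p_1^2\p_tw,\quad
\p_1^5\ell,\quad\p_1^7u.
$$
Every free derivative is a spatial derivative of $u,\ell,w$ or $\p_tw$ with
$\beta_1\le6$. So there are $O(n^{d-1})$ free derivatives, and there are at
most $n+C$ parameters $e^{(i)}(m(p))$. The jet of $(u,\ell)$ has
$2\binom{n+d}d$ components. For large $n$ this is the greater number, also
when $d=1$. $\blacksquare$
\smallskip

\noindent{\bf Proof of Theorem \ref{t3} (i).}\\
The map from $F\in C^\infty(\ov Q)$ to its jet at $p$ is continuous, linear
and surjective, and hence open. Under a continuous open map, the preimage of
a meagre set is meagre. We remove the preimages of the sets in Lemma
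\ref{jet} (i) for all rational $p\in Q$. For the remaining $F$, no smooth
equilibrium has a rational degenerate point, so every smooth equilibrium is
rigid. $\blacksquare$

\section{Proofs of Corollary \ref{c1} and Theorem \ref{t3} (ii)}\label{s6}

We need uniqueness in the time direction. Results of this type are due to Liu
and Yamamoto \cite{LY} and Klibanov, Li and Liu \cite{KLL}. We include a
proof of the form which we use.

\begin{lem}\label{time}
Let $w,v\in H^{2,1}(\Om\times(0,\tau))$, $\tau\le T$, satisfy
$\p_\nu w=\p_\nu v=0$ and
$$
|P_+w|\le C(|\nabla w|+|v|),\qquad
|P_-v|\le C(|\Delta w|+|\nabla w|+|\nabla v|+|v|).
$$
If $(w,v)$ vanishes at $t=0$ or at $t=\tau$, then it vanishes identically.
The same holds on any subinterval of $(0,T)$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{time}.}\\
The argument does not depend on the signs in $P_\pm$, so we may assume that
$(w,v)=0$ at $t=0$. Let $\phi:=se^{-\lambda t}$ and $\vartheta:=-\phi'$, with
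$\lambda$ large and $s$ large depending on $\lambda$. In this proof $C$ is
independent of $\lambda$ and $s$, and the integrals are over
$\Om\times(0,\tau)$.

Let $h\in H^{2,1}$ vanish at $t=0,\tau$, with $\p_\nu h=0$. We put
$H:=e^\phi h$ and $SH:=\vartheta H\pm a\Delta H$, so that
$e^\phi P_\pm h=\p_tH+SH$. Since $\int\p_tH\,\Delta H=0$, we have
$$
\int a^{-1}|e^\phi P_\pm h|^2
\ge\int a^{-1}|SH|^2-\int\p_t(\vartheta/a)H^2
\ge C^{-1}\int(|SH|^2+\lambda\vartheta H^2).
$$
We use $|\Delta H|\le C(|SH|+\vartheta|H|)$,
$\int|\nabla H|^2=-\int H\Delta H$ and $\vartheta\ge\lambda$. This gives the
case $j=0$ of
$$
\lambda\int\vartheta^j(\vartheta^{-1}|\Delta h|^2+|\nabla h|^2+\vartheta h^2)
e^{2\phi}\le C\int\vartheta^j|P_\pm h|^2e^{2\phi},\qquad j=0,1.
$$
The case $j=1$ follows by applying it to $\vartheta^{1/2}h$, because the
commutator is absorbed when $\vartheta/\lambda$ is large.

Let $\chi(t)$ equal $1$ on $[0,\tau']$, where $\tau'<\tau$, and vanish near
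$\tau$. We add the estimate with $j=1$ for $\chi w$ and the estimate with
$j=0$ for $\chi v$. For a fixed large $\lambda$, all terms on the right are
absorbed except those containing $\chi'$, which are
$O(se^{2\phi(\tau')})$. As $\phi$ is decreasing, letting $s\to\infty$ gives
$w=v=0$ for $t<\tau'$. $\blacksquare$
\smallskip

\noindent{\bf Proof of Corollary \ref{c1}.}\\
We apply Theorem \ref{t2} with $\K$ spanned by $k,\wt k$ and with $M$ large.
It gives $f=\wt f$, $k=\wt k$, and $(u,m)=(\wt u,\wt m)$ for $t\in I$. The
difference satisfies \eqref{lin} in $Q$ with $g=e=0$ and bounded
coefficients. So it vanishes in $Q$ by Lemma \ref{time}. $\blacksquare$
\smallskip

\noindent{\bf Proof of Theorem \ref{t3} (ii).}\\
{\bf First Step: the solution map.} Uniqueness is the monotonicity argument
of \cite{LL}. For two solutions with the same data we integrate
$\frac d{dt}\int_\Om(u-\wt u)(m-\wt m)\,dx$ over $(0,T)$. This shows
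$\int_Q\kappa(m+\wt m)|\nabla(u-\wt u)|^2\le0$, whence $m=\wt m$ and
$u=\wt u$.

We fix a solution with data in $\mathcal Z_0$ and set $c_*:=\p_mc+k'\ge0$,
evaluated along it. For $Z=(w,\rho)$ with $\p_\nu w=\p_\nu(a\rho)=0$, the
linearized operator is $\LL=(\LL_1,\LL_2)$, where
\begin{align*}
\LL_1Z&=\p_tw+a\Delta w-\kappa\nabla u\cdot\nabla w+c_*\rho,\\
\LL_2Z&=\p_t\rho-\Delta(a\rho)-\dv(\kappa\rho\nabla u+\kappa m\nabla w).
\end{align*}
For two such pairs $Z$ and $Z'=(w',\rho')$, integration by parts yields
\begin{equation}\label{green}
\frac d{dt}\int_\Om w\rho'\,dx=\int_\Om\bigl(\rho'\LL_1Z+w\LL_2Z'
-c_*\rho\rho'-\kappa m\nabla w\cdot\nabla w'\bigr)dx.
\end{equation}

Consider $\LL Z=h$ with $\rho(\cdot,0)$ and $w(\cdot,T)$ prescribed. Without
the term $c_*\rho$ this problem is triangular. It is then uniquely solvable
in $C^{2+\mu,1+\mu/2}$ for compatible H\"older data, and in $H^{2,1}$ for
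$h\in L^2$ and zero data \cite[Chapter IV]{LSU}. The term $c_*\rho$ is a
compact perturbation. By \eqref{green} with $Z'=Z$, a solution of the
homogeneous problem has $\nabla w=0$, hence $\rho=0$, hence $w=0$. So the
full problem is uniquely solvable in both spaces. We denote by
$\mathcal Th$ the solution with $\rho(\cdot,0)=w(\cdot,T)=0$.

By the implicit function theorem, as in \cite{BC}, $\mathcal Z_0$ is open and
the solution is a $C^1$ function of the data. We apply the Schauder
estimates, local in time, alternately to the first and to the second
equation. They show that the solution is smooth on $\ov\Om\times(0,T)$.
Applied to differences of solutions and to the remainders of the
linearization, they show that the solution map is $C^1$ with values in
$C^n(\ov{\Om\times J})$ for all $n$ and $J\Subset(0,T)$.

We fix $p=(x_*,t_*)\in Q$ and $n$. Let $\Phi$ map the data to the spatial
$n$-jet of $(u,m)$ at $p$. We claim that the differential of $\Phi$ is
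surjective. So let $\Lambda$ be a linear functional of the spatial $n$-jet at
$p$, and assume that $\Lambda Z=0$ for all $Z\in C^{2+\mu,1+\mu/2}(\ov Q)$
with $\LL Z=0$ and $\int_\Om\rho\,dx=0$. We have to show that $\Lambda=0$.

\noindent{\bf Second Step: $\Lambda$ vanishes on local solutions.} Let
$0<t_1<t_*<t_2<T$ and $U:=\Om\times(t_1,t_2)$. By the local parabolic
estimates, $|\Lambda Z|\le C\|Z\|_{L^2(U)}$ for all $Z\in H^{2,1}(U)$ with
$\LL Z=0$. Hence there are $\phi_1,\phi_2\in L^2(U)$ such that
$\Lambda Z=\int_U(\phi_1w+\phi_2\rho)$ for all such $Z$.

We extend $\phi_1,\phi_2$ by zero and set $Z':=\mathcal T(-\phi_2,\phi_1)$.
We subtract from \eqref{green} the same identity with $Z$ and $Z'$
exchanged. This gives
\begin{equation}\label{sym}
\Lambda Z=\Bigl[\int_\Om(w\rho'-w'\rho)\,dx\Bigr]_{t=t_1}^{t=t_2}.
\end{equation}
If $Z$ solves $\LL Z=0$ in all of $Q$, then $t_1,t_2$ can be replaced by
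$0,T$. So
$$
\int_\Om w(x,T)\rho'(x,T)\,dx+\int_\Om w'(x,0)\rho(x,0)\,dx=0
$$
for all $w(\cdot,T),\rho(\cdot,0)\in C_0^\infty(\Om)$ with
$\int_\Om\rho(x,0)\,dx=0$. Thus $\rho'(\cdot,T)=0$, and $w'(\cdot,0)$ is a
constant $C_0$.

Recall that $w'(\cdot,T)=\rho'(\cdot,0)=0$. We apply Lemma \ref{time} to
$(w',a\rho')$ on $(t_2,T)$ and to $(w'-C_0,a\rho')$ on $(0,t_1)$. It gives
$Z'=0$ at $t_2$ and $Z'=(C_0,0)$ at $t_1$. By \eqref{sym}, $\Lambda Z=0$ for
every solution in $U$ with $\int_\Om\rho\,dx=0$. Here $t_1,t_2$ can be
arbitrarily close to $t_*$.

\noindent{\bf Third Step: completion of the proof.} Let
$w_*,\rho_*\in C_0^\infty(\Om)$ with $\int_\Om\rho_*\,dx=0$. The equation
$\LL Z=0$ determines a formal power series in $t-t_*$ starting with
$(w_*,\rho_*)$. Its coefficients are supported in a fixed compact subset of
$\Om$, and those of $\rho$ have mean zero. Borel's construction gives
$Z\in C_0^\infty(Q)^2$ with this Taylor series and with
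$\int_\Om\rho\,dx=0$ for all $t$. Then $h:=\LL Z$ vanishes to infinite order
at $t=t_*$, and its second component has mean zero for all $t$.

Let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$, and let
$h_\ep:=\chi((t-t_*)/\ep)h$. Then $h_\ep\to0$ in $C^\infty(\ov Q)$ as
$\ep\to0$. The pair $Z-\mathcal Th_\ep$ solves the homogeneous system for $t$
near $t_*$, and its second component has mean zero. By the Second Step and
the local estimates,
$$
\Lambda Z=\Lambda\mathcal Th_\ep\longrightarrow0.
$$
Since $(w_*,\rho_*)$ can have any jet at $x_*$, we conclude that
$\Lambda=0$.

Thus $\Phi$ is a submersion, and so it is a continuous open map. By Lemma
\ref{jet} (ii), the data for which $p$ is degenerate form a meagre subset of
$\mathcal Z_0$. Taking the union over all rational $p$ completes the proof.
$\blacksquare$

\section{Proof of Theorem \ref{t4}}\label{s7}

We prescribe the density first and construct $\kappa$ at the end. Let
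$r:=|x|$, and choose an annulus $\{r_1<r<r_2\}\supset\omega$ with
$0<r_1<r_2<1$.

\noindent{\bf First Step: the density.} Let $h\in C^\infty[0,1]$ be positive
on $[0,1)$, with
$$
h=1\mbox{ near }0,\qquad h=r^{-d}\mbox{ on }[r_1,r_2],\qquad
h=r^{-d}-1\mbox{ near }1.
$$
We set $H:=h(r)x$ and $\eta:=\dv H$. Then $\eta=0$ in $\omega$, $\eta=d$ near
$r=0$, and $\eta=-d$ near $r=1$. With $\chi(t):=\sinh((t-t_0)/\delta)$, we
define for $0\le t\le T+1$
$$
\wt m:=1+\ep\chi\eta,\qquad P:=\ep\,\wt m^{-1}(\chi'H-\chi\nabla\eta).
$$
Then $\p_t\wt m-\Delta\wt m=\dv(\wt mP)$ and $\p_\nu\wt m=0$. Moreover
$\wt m=1$ in $\omega$ and at $t=t_0$, while $\wt m(\cdot,t)\not\equiv1$ for
$t\ne t_0$.

We have $|\chi|\le\delta\chi'$, and $\nabla\eta$ is supported in a compact
set on which $H\ne0$. We fix $\delta$ small and then take $\ep>0$ small. Then
$\wt m>0$ and $P=p_1(x,t)x$, where $p_1$ is smooth, is positive for $r<1$,
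and has a simple zero at $r=1$.

\noindent{\bf Second Step: the value function.} Let $\phi$ be the first
non-constant radial Neumann eigenfunction, $-\Delta\phi=\lambda\phi$, with
the sign chosen so that $\phi_r>0$ for $0<r<1$. Since $\phi$ does not vanish
at $r=0$ or $r=1$, the equation gives $\phi_{rr}(0)>0$ and $\phi_{rr}(1)<0$.

Let $f_1$ be any smooth radial function with mean zero, and let
$\wt f:=\ep f_1$. We solve the linear problem
$$
\p_t\wt u+\Delta\wt u-\tfrac12P\cdot\nabla\wt u+\wt m+\wt f=1,\qquad
\p_\nu\wt u=0,\qquad\wt u(\cdot,T+1)=\phi.
$$
The solution is radial and smooth on $\ov Q$. As $\ep\to0$, it converges in
$C^\infty(\ov Q)$ to $e^{\lambda(t-T-1)}\phi$. Hence, for small $\ep$, we
have $\nabla\wt u=p_2(x,t)x$ on $\ov Q$, where $p_2$ is smooth, is positive
for $r<1$, and has a simple zero at $r=1$.

Therefore $\kappa:=p_1/p_2$ is smooth and positive on $\ov Q$, and
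$P=\kappa\nabla\wt u$. This means that $(\wt u,\wt m,\wt f,0)$ satisfies
\eqref{mfg}. Adding a constant to $\wt u$, we also obtain \eqref{norm}. The
choices $f_1=0$ and $f_1\ne0$ give the two cases of the theorem.
$\blacksquare$

\begin{thebibliography}{99}

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, {\it Sharp sufficient
conditions for the observation, control, and stabilization of waves from the
boundary,} SIAM J. Control Optim. {\bf 30} (1992) 1024--1065.

\bibitem{BCGY} A. Benabdallah, M. Cristofol, P. Gaitan and M. Yamamoto,
{\it Inverse problem for a parabolic system with two components by
measurements of one component,} Appl. Anal. {\bf 88} (2009) 683--709.

\bibitem{BC} A. Briani and P. Cardaliaguet, {\it Stable solutions in
potential mean field game systems,} Nonlinear Differ. Equ. Appl. {\bf 25}
(2018) 1.

\bibitem{BK} A.L. Bukhgeim and M.V. Klibanov, {\it Global uniqueness of a
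class of multidimensional inverse problems,} Sov. Math.-Dokl. {\bf 24} (1981)
244--247.

\bibitem{CIK} D. Chae, O.Y. Imanuvilov and S.M. Kim, {\it Exact
controllability for semilinear parabolic equations with Neumann boundary
conditions,} J. Dynam. Control Systems {\bf 2} (1996) 449--483.

\bibitem{CGR} M. Cristofol, P. Gaitan and H. Ramoul, {\it Inverse problems
for a $2\times2$ reaction-diffusion system using a Carleman estimate with one
observation,} Inverse Problems {\bf 22} (2006) 1561--1573.

\bibitem{DL} M. Duprez and P. Lissy, {\it Positive and negative results on
the internal controllability of parabolic equations coupled by zero- and
first-order terms,} J. Evol. Equ. {\bf 18} (2018) 659--680.

\bibitem{FI} A.V. Fursikov and O.Y. Imanuvilov, {\it Controllability of
Evolution Equations,} Lecture Notes Series 34, Seoul National University,
1996.

\bibitem{Gr} M. Gromov, {\it Partial Differential Relations,}
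Springer-Verlag, Berlin, 1986.

\bibitem{G} S. Guerrero, {\it Null controllability of some systems of two
parabolic equations with one control force,} SIAM J. Control Optim. {\bf 46}
(2007) 379--394.

\bibitem{ILY} O. Imanuvilov, H. Liu and M. Yamamoto, {\it Lipschitz stability
for determination of states and inverse source problem for the mean field
game equations,} Inverse Probl. Imaging {\bf 18} (2024).

\bibitem{IY98} O.Y. Imanuvilov and M. Yamamoto, {\it Lipschitz stability in
inverse parabolic problems by the Carleman estimate,} Inverse Problems
{\bf 14} (1998) 1229--1245.

\bibitem{IY23} O. Imanuvilov and M. Yamamoto, {\it Global Lipschitz stability
for an inverse coefficient problem for a mean field game system,}
arXiv:2307.04025.

\bibitem{K} M.V. Klibanov, {\it A coefficient inverse problem for the mean
field games system,} Appl. Math. Optim. {\bf 88} (2023) 54.

\bibitem{KA} M.V. Klibanov and Y. Averboukh, {\it Lipschitz stability
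estimate and uniqueness in the retrospective analysis for the mean field
games system via two Carleman estimates,} arXiv:2302.10709.

\bibitem{KL} M.V. Klibanov and J. Li, {\it Carleman Estimates in Mean Field
Games,} De Gruyter, Berlin, 2025.

\bibitem{KLL} M.V. Klibanov, J. Li and H. Liu, {\it H\"older stability and
uniqueness for the mean field games system via Carleman estimates,} Stud.
Appl. Math. {\bf 151} (2023) 1447--1470.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Ural'ceva,
{\it Linear and Quasi-linear Equations of Parabolic Type,} Amer. Math. Soc.,
Providence, 1968.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, {\it Mean field games,} Japanese
Journal of Mathematics {\bf 2} (2007) 229--260.

\bibitem{LLZ} H. Liu, C.W.K. Lo and S. Zhang, {\it Inverse Problems for Mean
Field Games,} arXiv:2503.14914.

\bibitem{LY} H. Liu and M. Yamamoto, {\it Stability in determination of
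states for the mean field game equations,} arXiv:2304.05896.

\bibitem{LYC} X. Luo, M. Yamamoto and J. Cheng, {\it Inverse source problems
with reduced interior data for a coupled reaction-diffusion system,}
arXiv:2603.28350.

\end{thebibliography}
\end{document}
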